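\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\fp}{{\mathbb F_p}}
\newcommand{\zp}{{\mathbb Z/p}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\loc}{{\rm loc}}
\newcommand{\qst}{\mathit{QSt}}
\newcommand{\fst}{\mathit{FSt}}
\newcommand{\pss}{\mathit{PSS}}
\newcommand{\ssp}{\mathit{SSP}}

\begin{document}

\title[Pseudo-rotations, torsion and uniruledness]{Pseudo-rotations, Hamiltonian torsion and uniruledness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Shelukhin, Wilkins and Xu showed that a closed symplectic manifold with a Hamiltonian pseudo-rotation, or with a nontrivial Hamiltonian diffeomorphism of finite order, is uniruled. The spheres are detected by the quantum Steenrod power of the point class. We give one short proof of both results, for all primes and all closed manifolds. Gaussian elimination replaces local equivariant Floer theory, and a displacement estimate replaces the theorem on symplectically degenerate maxima. The literal Steenrod formulation uses, here as in the original, a compatibility between the PSS and SSP maps. We isolate it, and prove geometric uniruledness and a normalized Steenrod statement without it.
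\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A Hamiltonian system with very simple dynamics should force the presence of holomorphic spheres. McDuff \cite{McD} proved this for circle actions. For a single map, the effective tools have been the quantum Steenrod operations and the equivariant pants product \cite{Fu,Se,Wi,ShZ}. On monotone manifolds, Shelukhin \cite{Sh1,Sh2} and \c{C}ineli--Ginzburg--G\"urel \cite{CGG1} showed that a pseudo-rotation deforms the quantum Steenrod square of the point class, and Atallah--Shelukhin \cite{AS} treated maps of finite order. Bai--Shelukhin--Wilkins--Xu \cite{BSWX} extended these results to all closed manifolds and all primes, using the Floer theory of Bai--Xu \cite{BX}. We know of no other proof in that generality.

Most of the work in their proof concerns degenerate fixed points. It uses homological perturbation theory, local equivariant Floer cohomology, a K\"unneth theorem for the equivariant pants product and a divisibility lemma derived from it. It also needs an extension of the theorem on symplectically degenerate maxima \cite{Hi,Gi,GG2,He}, and a separate Morse--Bott theory for maps of finite order. We start from the same foundations \cite{BX} and need none of these.

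\subsection{Main results}
Fix a prime $p$ and a closed connected symplectic manifold $(M,\omega)$ of dimension $2n>0$. If $\phi\in{\rm Ham}(M,\omega)$ has finitely many contractible fixed points $x$, put $N(\phi)=\sum_x\dim HF^\loc(\phi,x;\fp)$.

\begin{defn}[\cite{BSWX}]
The map $\phi$ is an {\bf $\fp$ pseudo-rotation} if only finitely many points are periodic with period a power of $p$, and $N(\phi^{p^k})=\dim H^*(M;\fp)$ for all $k\ge1$.
\end{defn}

Let $\mu\in H^{2n}(M;\fp)$ be the point class. Its classical Steenrod power is $St_p(\mu)=\gamma t^{n(p-1)}\mu$, where $t$ is the equivariant parameter of degree two and $\gamma\in\mathbb F_p^\times$. The quantum power $\qst_p$ passes into Floer cohomology by the isomorphism $\pss$ and returns by the equivariant version of the isomorphism $\ssp$. In the classical theory these are mutually inverse. In general we put
\[
\mu'=(\ssp\circ\pss)^{-1}(\mu).
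\]
Thus $\qst_p(\mu')$ is the Steenrod power of the point class when the same identification is used at both ends.

\begin{thm}[Pseudo-rotation or torsion $\Rightarrow$ uniruledness]\label{main}
Let $\phi=\phi_H^1$ be an $\fp$ pseudo-rotation, or a nontrivial Hamiltonian diffeomorphism of finite order prime to $p$. Then:
\begin{enumerate}
\item $M$ is geometrically uniruled: for every compatible $J$, each point of $M$ lies on a nonconstant $J$-holomorphic sphere.
\item $\qst_p(\mu')\ne St_p(\mu)$.
\item $\qst_p(\mu)\ne St_p(\mu)$, granted, as in \cite{BSWX}, that $\pss(\mu)$ and $\ssp^{-1}(\mu)$ agree up to terms of higher action. In terms of spectral invariants, this means
\begin{equation}\label{compat}
c\big(\pss(\mu)-\ssp^{-1}(\mu),H^{(p^k)}\big)>c\big(\pss(\mu),H^{(p^k)}\big)\qquad(k\ge0).
\end{equation}
\end{enumerate}
\end{thm}

A nontrivial Hamiltonian action of a finite group of order prime to $p$ contains such a $\phi$. So (3) is Theorems 1.2 and 1.3 of \cite{BSWX}, and (1) is the first result in their abstract.

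\begin{remark}
Parts (1) and (2) carry no proviso. The input \eqref{compat} enters \cite{BSWX} as Claim A in the proof of Proposition 4.6, where it is attributed to \cite[Section 13.7]{BX}. It is trivial when $\mu'=\mu$, for instance when $M$ is semipositive. It is unnecessary when $\phi$ has finite order less than $p$ (Remark \ref{largep}). We have not verified it in general, and Bai and Xu leave open whether $\pss$ and $\ssp$ are inverse; see also \cite{FOP}. We display it because $\mu'=\mu+(\text{terms of positive energy})$ is not enough by itself. On the sphere of area one $\qst_2(\mu)=t\mu+q$, so $\qst_2(\mu+q^{1/2})=St_2(\mu)$, although the sphere has pseudo-rotations.
\end{remark}

\subsection{Methods}
The outer argument is that of \cite{Sh1,CGG1,BSWX}. If the Steenrod power is undeformed, an orbit carrying the point class keeps carrying it under iteration, and so must be totally degenerate. Two steps are different here.

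First, we only use Floer complexes of a nondegenerate perturbation $G$ of $H$ and of finitely many of its iterates; compare \cite{GG3}. The perturbation creates short bars. Generically the length of such a bar determines its two ends, and their degrees still differ by one after iteration. Hence the corresponding entry of the equivariant differential contains no power of $t$, and can be cancelled without inverting $t$. What remains behaves like the complex of a nondegenerate pseudo-rotation. The cancellation is that of \cite{Ba,UZ}. Following a shortest arrow into the equivariant complex is an idea of \cite{CGG2}, and using the growth of bars against finite order is an idea of \cite{AS}.

Second, we exclude a symplectically degenerate minimum by flattening its generating function on a thin shell. This changes no spectral invariant and creates a small invariant neighbourhood. The classical bound for displaceable supports \cite{Vi,Os} then contradicts the persistence of powers of a class carried by the minimum. The local form of that persistence appears in \cite{GG1}.

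\subsection{Outline of the paper}
Section \ref{prelim} lists what we quote. Section \ref{normal} carries out the cancellation. Section \ref{proofs} treats degenerate minima and proves Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

For a domain $k$, let $\Lambda_0(k)$ be the ring of series $\sum a_iq^{\lambda_i}$ with $a_i\in k$ and $0\le\lambda_i\to\infty$. The valuation of a series is its least exponent. A series is a unit if its constant term is. We write $\equiv$ for congruence modulo positive powers of $q$, and put
\[
\Lambda_0=\Lambda_0(\fp),\qquad\Lambda=\Lambda_0[q^{-1}],\qquad R=\Lambda_0(\fp[\![t]\!]).
\]
The Novikov rings of \cite{BX} map to $\Lambda$ and $R[q^{-1}]$, so it suffices to prove Theorem \ref{main} with these coefficients.

The {\bf bars} of a finite free complex over $\Lambda_0(k)$ are the valuations of the nonzero entries in the Smith normal form of its differential over the valuation ring $\Lambda_0({\rm Frac}\,k)$. The shortest bar is the least valuation of a matrix entry.

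\subsection{Conventions and indices}
Orbits are contractible and $1$-periodic. They form the set $\cO(H)$, and we identify them with their initial points. Put $H^{(m)}_\tau=mH_{m\tau}$, and write $z^m$ for the iterate of an orbit $z$. The Hamiltonian $(H\#L)_\tau=H_\tau+L_\tau\circ(\phi_H^\tau)^{-1}$ generates $\phi_H^\tau\phi_L^\tau$; here $L$ is tacitly reparametrized so as to be flat at $\tau=0,1$.

A capped orbit has an action $\cA=\int H-\int\omega$, a mean index $\Delta$ and, if nondegenerate, a degree $|z|=n+{\rm CZ}(z)$. The minimum of a small Morse function has degree $0$. The mean index is continuous, and $\Delta(x^m)=m\Delta(x)$. If $z$ is nondegenerate and its linearized flow is equal or sufficiently close to that of $x$, then
\begin{equation}\label{mean}
\Delta(x)\le|z|\le\Delta(x)+2n.
\end{equation}
Both inequalities are strict unless the linearized return map of $x$ is unipotent; see \cite{SZ} and \cite[Section 2.3]{GG1}.

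If $z^p$ is nondegenerate, Bott's formula reads ${\rm CZ}(z^p)=\sum_{\zeta^p=1}i_\zeta(z)$, with $i_1={\rm CZ}$ \cite[Chapter 9]{Lo}. The integer $i_\zeta$ is locally constant in $\zeta\in S^1$ and in the linearized flow, as long as $\zeta$ is not an eigenvalue of the return map. When $\zeta$ crosses an eigenvalue, it jumps by at most the multiplicity. An open half circle from $1$ to $-1$ contains at most $n$ eigenvalues, so
\begin{equation}\label{iota}
\iota(z):=p|z|-|z^p|=\sum_{\zeta^p=1,\ \zeta\ne1}(n+i_1-i_\zeta)\in[0,\,2n(p-1)].
\end{equation}

\subsection{Floer theory}
Fix a compatible $J$. We use the following standard properties, in the form provided by \cite[Theorems A--C, E--G, K, L]{BX} and with the cohomological conventions of \cite[Section 2]{BSWX}. The perturbations in \cite{BX} are abstract, so a count is nonzero only if the unperturbed equation has a solution, possibly broken and with bubbles.

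\begin{enumerate}[(F1)]
\item For nondegenerate $G$, the $\mathbb Z/2$-graded complex $CF(G)$ is free over $\Lambda_0$ on $\cO(G)$. Its differential counts trajectories $u$ that raise the degree by one, with weight $q^{E(u)}$. The energy $E(u)$ is the increase in action. If $G$ is close to $H$ and $x\in\cO(H)$ is isolated, the counts of trajectories staying near $x$ compute $HF^\loc(H,x)$.

\item The continuation map of a homotopy $G_s$ counts solutions with weight $q^e$, where $e=E(u)+\iint(\partial_sG_s)(u)$. After inverting $q$, these maps identify all the cohomologies with one space $HF(M)$. The maps $\pss:H^*(M;\Lambda)\to HF(M)$ and $\ssp:HF(M)\to H^*(M;\Lambda)$ are isomorphisms.

\item For $\alpha\in HF(M)$, let $c(\alpha,G)$ be the supremum of those $s$ for which $q^{-s}\alpha$ is represented in $CF(G)$. For $\alpha\ne0$ it is finite, and lies in a countable set determined by $\alpha$ and the action spectrum of $G$. It is monotone in $G$ and $1$-Lipschitz for the $C^0$-norm, so it extends to all Hamiltonians. The pants product has a unit $\mathbf 1$, and
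\[
c(\alpha,H\#L)\ge c(\alpha,H)+c(\mathbf 1,L).
\]

\item The longest bar of $CF(G)$, or boundary depth, extends continuously to all Hamiltonians. It depends only on the time-one map, since a Hamiltonian loop identifies the moduli spaces; cf.\ \cite{Us}.
\end{enumerate}

\subsection{Equivariant Floer cohomology and the pants product}
The parameters $t$ and $\theta$ have degrees $2$ and $1$, with $t=\theta^2$ if $p=2$. Put $e_{2j}=t^j$ and $e_{2j+1}=t^j\theta$. Let $G^{(p)}$ be nondegenerate. We use the Borel form of \cite[Theorems H--J, M]{BX}, as recalled in \cite[Section 2]{BSWX}.

\begin{enumerate}[(E1)]
\item The complex $CF_\zp(G^{(p)})$ is free over $R$ on the symbols $y$ and $y\theta$, for $y\in\cO(G^{(p)})$. Its differential has total degree one and counts Floer trajectories of $G^{(p)}$, coupled with gradient lines in $S^\infty$, with weights $t^jq^{E(u)}$. After inverting $q$, its cohomology $HF_\zp(M)$ is independent of $G$. Setting $t=\theta=0$ gives a chain map $\rho$ to $CF(G^{(p)})$, compatible with continuation.

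\item The equivariant pants product takes the $p$-th tensor power of an even cocycle $\sigma\in CF(G)$ to a cocycle $P(\sigma)\in CF_\zp(G^{(p)})$. This induces a map $\fst$ from even classes in $HF(M)$ to $HF_\zp(M)$, independent of $G$, with $\fst(q^s\alpha)=q^{ps}\fst(\alpha)$. The solutions of zero energy are the covers of trivial cylinders, and
\begin{equation}\label{lead}
\sigma\equiv\sum\lambda_zz\quad(\lambda_z\in\fp)\qquad\Longrightarrow\qquad P(\sigma)\equiv\sum\lambda_zc_z\,e_{\iota(z)}z^p,
\end{equation}
where $c_z\in\mathbb F_p^\times$ by the nonvanishing theorem of \cite{Se,ShZ}.

\item The pants product becomes a homotopy equivalence over $\Lambda_0(\fp(\!(t)\!))$. By the algebra of tensor powers \cite[Section 7]{Sh3}, the positive bars of $CF_\zp(G^{(p)})$ are therefore the bars of $CF(G)$ multiplied by $p$, each taken twice. If all orbits of $G^{(p)}$ are iterates, a count of generators shows that there are no bars of length zero.

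\item There is an $R[q^{-1}]$-linear isomorphism $\ssp_\zp$ from $HF_\zp(M)$ to $H^*(M;\fp)\otimes R[q^{-1}]\langle1,\theta\rangle$. It reduces to $\ssp$ at $t=\theta=0$, and $\qst_p=\ssp_\zp\circ\fst\circ\pss$.

\item For any compatible $J$, both $\qst_p$ and $\ssp\circ\pss$ count stable $J$-holomorphic spheres with marked points on gradient rays of a Morse function. The constant spheres contribute $St_p$ and the identity, respectively. (The second count is the pearl map of \cite{BX0}.)
\end{enumerate}

Since $P$ and $\rho$ involve no negative powers of $q$, we have
\begin{equation}\label{super}
c\big(\rho\,\fst(\alpha),H^{(p)}\big)\ge p\,c(\alpha,H)
\end{equation}
when $H^{(p)}$ is nondegenerate, and by continuity for all $H$.

\section{Normal forms near degenerate Hamiltonians}\label{normal}

\subsection{Stable Hamiltonians and their perturbations}

\begin{defn}
A Hamiltonian $H$ with time-one map $\phi$ is {\bf stable} if:
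\begin{enumerate}[(a)]
\item $\cO(H)$ is a finite disjoint union of closed connected submanifolds of $M$, along each of which the eigenvalues of $d\phi$ are constant;
\item none of these eigenvalues, other than $1$, is a $p$-power root of unity;
\item $\cO(H^{(p^k)})=\cO(H)$ as subsets of $M$, for all $k$.
\end{enumerate}
\end{defn}

In both cases of Theorem \ref{main}, $H^{(p^k)}$ is stable for large $k$. For a pseudo-rotation, the sets $\cO(H^{(p^k)})$ increase inside a finite set, and iteration turns the finitely many offending eigenvalues into $1$. For finite order prime to $p$, these sets are increasing unions of components of the submanifold ${\rm Fix}(\phi)$, and the eigenvalues are roots of unity of order prime to $p$.

Let $H$ be stable. Cap one orbit in each component and transport the capping along the component. The action and the mean index stay constant, so the result is well defined up to spheres with $\omega=c_1=0$. Fix a $C^0$-neighbourhood $\cU$ of $\cO(H)$ in the loop space, so small that each of its loops is near exactly one component and inherits a capping. The iterates $H^{(p^k)}$ are also stable, and for them we use the iterated cappings.

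From now on ``close'' means $C^\infty$-close. The orbits of a Hamiltonian $G$ close to $H$ lie in $\cU$. So they are capped, and fall into {\bf clusters} indexed by the components. Action differences within a cluster tend to $0$ as $G\to H$.

Call $G$ {\bf generic} if it is nondegenerate and the numbers $\cA(z)-\cA(y)$, for ordered pairs of distinct orbits, are all different. Generic $G$ exist arbitrarily close to $H$: add small constants near the orbits of a nondegenerate perturbation.

\begin{lemma}\label{local}
There is $\hbar>0$, depending on $H$ and $\cU$, such that the following holds for all nondegenerate $G,G'$ close to $H$.
\begin{enumerate}
\item $G^{(p)}$ is nondegenerate, its orbits are the $z^p$ with $z\in\cO(G)$, and $|z^p|-|z|$ is constant on each cluster.
\item A Floer trajectory of $G$ of energy less than $\hbar$ has no bubbles and stays in $\cU$. The same holds for continuation trajectories of $G+\beta(s)(G'-G)$, where $\beta$ is a fixed nondecreasing cutoff.
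\end{enumerate}
\end{lemma}

\begin{proof}
(1) We argue as in \cite{SS}. Let $G_i\to H$ have time-one maps $\psi_i$, and let $y_i\in\cO(G_i^{(p)})$. After passing to a subsequence, $y_i\to x\in\cO(H^{(p)})=\cO(H)$. In a chart at $x$, put $v_i=\psi_i(y_i)-y_i$. Then
\[
0=\sum_{j=0}^{p-1}\big(\psi_i^{j+1}(y_i)-\psi_i^j(y_i)\big)=\sum_{j=0}^{p-1}(d\phi_x)^jv_i+o(|v_i|).
\]
The matrix $\sum_j(d\phi_x)^j$ is invertible by (b), so $v_i=0$ for large $i$. The loop through $y_i$ is then close to that through $x$, hence contractible. The remaining claims follow from (b) and Bott's formula.

(2) Take $\hbar$ below the least area of a nonconstant $J$-sphere. Suppose the Hamiltonians tend to $H$ and $E(u_i)\to0$. Gromov--Floer compactness gives $\sup|\partial_su_i|\to0$. So any sequence of loops $u_i(s_i,\cdot)$ subconverges to an orbit of $H$, and cannot stay outside $\cU$.
\end{proof}

\subsection{Cancellation in the ordinary complex}
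Consider a free complex over $\Lambda_0$ or $R$ with a finite basis, whose elements have a cluster, an action and a degree. Write $dy=\sum_zd_{yz}z$. Call the complex {\bf $\hbar$-local} if
\begin{equation}\label{entries}
d_{yz}=c_{yz}\,t^j\,q^{\cA(z)-\cA(y)}\pmod{q^\hbar},\qquad c_{yz}\in\fp,
\end{equation}
where $c_{yz}=0$ unless $y,z$ lie in one cluster and $2j=|y|+1-|z|$. Over $\Lambda_0$ we require $j=0$. By Lemma \ref{local}, $CF(G)$ is $\hbar$-local. Likewise $CF_\zp(G^{(p)})$ is $\hbar_1$-local, where $\hbar_1$ is the constant belonging to $H^{(p)}$.

Suppose that $d_{ab}$ is a unit multiple of $q^\ell$, where $\ell<\hbar$ is the shortest bar, and that all other entries $d_{az}$ and $d_{yb}$ have larger valuation. To {\bf cancel} the pair $(a,b)$ is to pass to the basis
\begin{equation}\label{cancel}
a'=a,\qquad b'=\frac{da}{d_{ab}},\qquad y'=y-\frac{d_{yb}}{d_{ab}}\,a\quad(y\ne a,b).
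\end{equation}
The new basis is congruent to the old one. The element $dy'$ has no $b$-component, so it equals $\sum_{z\ne a,b}d'_{yz}z'+\lambda a$, where
\begin{equation}\label{schur}
d'_{yz}=d_{yz}-d_{yb}d_{az}/d_{ab}.
\end{equation}
The $b$-component of $d^2y'=0$ gives $\lambda=0$. Thus the complex is the direct sum of $\langle a',b'\rangle$, which has the bar $\ell$, and the span of the $y'$, which has the other bars. Since all entries have valuation at least $\ell$, formula \eqref{schur} shows that the second summand is again $\hbar$-local.

\begin{defn}
Let $s\le\infty$ exceed all action differences within clusters. A {\bf normal basis with gap $s$} for $CF(G)$ is a basis $z'\equiv z$, together with a set of disjoint pairs $(a,b)$ of orbits, such that:
\begin{itemize}
\item paired orbits lie in one cluster, $|b|=|a|+1$, and $da'$ is a unit multiple of $q^{\cA(b)-\cA(a)}b'$;
\item the $z'$ with $z$ unpaired span a subcomplex whose differential is divisible by $q^s$ (and is zero if $s=\infty$).
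\end{itemize}
The unpaired orbits are called {\bf essential}.
\end{defn}

\begin{lemma}\label{ordinary}
For generic $G$ close to $H$, the complex $CF(G)$ has a normal basis with gap $\hbar$. Modulo $q^{\hbar/2}$, each $z'$ is a combination of orbits in the cluster of $z$. If $x\in\cO(H)$ is isolated, its cluster contains exactly $\dim HF^{\loc,r}(H,x)$ essential orbits of degree $r$.
\end{lemma}

\begin{proof}
We may assume that action differences within clusters are less than $\hbar/2$. If the shortest bar is less than $\hbar$, then by \eqref{entries} and genericity it is the valuation of exactly one entry. Cancel that pair, and repeat until the remaining differential is divisible by $q^\hbar$. Each step \eqref{cancel} respects clusters modulo $q^{\hbar/2}$.

In the cluster of an isolated orbit, the numbers $c_{yz}$ form the local Floer differential. By \eqref{schur}, the procedure performs Gaussian elimination on this graded complex over $\fp$. This preserves its cohomology and ends with the zero differential.
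\end{proof}

\subsection{Cancellation in the equivariant complex}
The point of the next statement is that it holds over $R$, where $t$ is not invertible.

\begin{prop}\label{equivariant}
Let $G$ be generic and close to $H$, and let $CF(G)$ have a normal basis with gap $s$. Then $CF_\zp(G^{(p)})$ has a basis $z_i\equiv z^p\theta^i$, for $z\in\cO(G)$ and $i=0,1$, such that:
\begin{enumerate}
\item for each pair $(a,b)$, $da_i$ is a unit multiple of $q^{p(\cA(b)-\cA(a))}b_i$;
\item the $z_i$ with $z$ essential span a subcomplex with differential divisible by $q^{ps}$;
\item $\rho(z_1)=0$, and the $\rho(z_0)$ form a normal basis of $CF(G^{(p)})$ with pairs $(a^p,b^p)$ and gap $ps$.
\end{enumerate}
\end{prop}

\begin{proof}
By (E3), each pair contributes the bar $\ell_{ab}=p(\cA(b)-\cA(a))$ twice, and all other bars are at least $ps$. We have $\ell_{ab}<ps$, and $\ell_{ab}<\hbar_1$ because $G$ is close to $H$.

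As long as some of the bars $\ell_{ab}$ remain, the shortest remaining bar is one of them. Take an entry of that valuation. By \eqref{entries} and genericity, it leads from $a^p\theta^i$ to $b^p\theta^{i'}$. Lemma \ref{local}(1) gives $|b^p|-|a^p|=|b|-|a|=1$. Hence the power $t^j$ in its leading term satisfies
\[
2j=|a^p|+i+1-|b^p|-i'=i-i'.
\]
So $j=0$ and $i=i'$. The entry is therefore a unit multiple of $q^{\ell_{ab}}$, and it is the only entry of that valuation in its row and column. Cancel it and continue. Each $\ell_{ab}$ occurs twice, so both $(a^p,b^p)$ and $(a^p\theta,b^p\theta)$ get cancelled. This proves (1) and (2).

For (3), we check that the basis elements labelled by $\theta$ stay in $\ker\rho$. If this holds before a step, then $\rho$ takes the other basis elements to a basis. Since $\rho$ is a chain map, every entry from an element with $\theta$ to an element without $\theta$ is divisible by $t$. By \eqref{cancel}, the property then holds after the step. Now apply $\rho$ to (1) and (2).
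\end{proof}

The Hamiltonian $G^{(p)}$ is generic and close to $H^{(p)}$. So, for any given $K$, the proposition can be applied $K$ times once $G$ is close enough to $H$. We always give the iterates of $G$ the normal bases obtained in this way.

\begin{cor}\label{perfect}
Let $H$ be stable. Suppose that $\cO(H)$ is finite and $N(\phi)=\dim H^*(M;\fp)$, or that $\phi$ has finite order. Then for generic $G$ close to $H$, the normal basis of Lemma \ref{ordinary} has gap $\infty$.
\end{cor}

\begin{proof}
The gap is infinite exactly when the number of essential orbits equals $\dim HF(M)$. In the first case this holds by Lemma \ref{ordinary}.

In the second case, (F4) bounds the boundary depths of all $H^{(m)}$ by a constant $B$. Fix $K$ with $p^K\hbar>B+1$. For $G$ close to $H$, the complex $CF(G^{(p^K)})$ has a normal basis with gap $p^K\hbar$ and has no bar longer than $B+1$. So its gap is infinite. It has as many essential orbits as $CF(G)$.
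\end{proof}

\subsection{Carriers}
Suppose that the gap is infinite. The classes $[z']$ of the essential orbits then form a basis of $HF(M)$. For $\alpha=\sum\lambda_z[z']\ne0$, the invariant $c(\alpha,G)$ is the least valuation of the $\lambda_z$. We say that $z$ {\bf carries} $\alpha$ if $\lambda_z$ attains this minimum.

\begin{prop}\label{carrier}
In the setting of Proposition \ref{equivariant}, let $s=\infty$. Let $\alpha\ne0$ be an even class with $\fst(\alpha)=t^j\xi$ for some $\xi\in HF_\zp(M)$. Then every carrier $z$ of $\alpha$ has $\iota(z)\ge2j$. If $\iota(z)=2j$, then $z^p$ carries $\rho(\xi)$, and $c(\rho(\xi),G^{(p)})=p\,c(\alpha,G)$.
\end{prop}

\begin{proof}
Rescale so that $c(\alpha,G)=0$. Then $\alpha$ has a representative congruent to $\sum\lambda_zz$, where the sum runs over the carriers and $\lambda_z\in\mathbb F_p^\times$. By Proposition \ref{equivariant}, $HF_\zp(M)$ is free over $R[q^{-1}]$ on the classes $[z_i]$ with $z$ essential. By \eqref{lead}, the coordinates of $\fst(\alpha)$ lie in $R$ and are congruent to the coefficients of $\sum\lambda_zc_ze_{\iota(z)}z^p$. They are divisible by $t^j$, so $\iota(z)\ge2j$ for every carrier.

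The coordinates of $\xi$ then lie in $R$ and are congruent to the coefficients of $\sum\lambda_zc_ze_{\iota(z)-2j}z^p$. Applying $\rho$ retains exactly the terms with $\iota(z)=2j$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Symplectically degenerate minima}
This subsection is needed only for pseudo-rotations. We begin with a classical argument; cf.\ \cite{Os}.

\begin{lemma}\label{spectral}
Let $H$ be any Hamiltonian and $0\ne\alpha\in HF(M)$.
\begin{enumerate}
\item If $L$ is supported in a compact set $S$, and $\phi_H^1\phi_L^s$ has no fixed point in $S$ for $0\le s<1$, then $c(\alpha,H\#L)=c(\alpha,H)$.
\item If $U$ has displaceable closure, there is a constant $C$, depending only on $U$, such that $c(\alpha,H\#L)\ge c(\alpha,H)-C$ for all $L$ supported in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $L^s_\tau=sL_{s\tau}$ and fix $s_0<1$. For nondegenerate $G$ close to $H$ and $s\le s_0$, the map $\phi_G^1\phi_L^s$ has no fixed point in $S$. So all these $G\#L^s$ are nondegenerate, with the same orbits and actions. The continuous function $s\mapsto c(\alpha,G\#L^s)$ takes countably many values, and is therefore constant. Let $G\to H$ and then $s_0\to1$.

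(2) Let $\phi_D^1$ displace $\overline U$, and let $\overline D$ generate the inverse flow. By (1), $c(\mathbf 1,D\#L)=c(\mathbf 1,D)$. Since $L=\overline D\#(D\#L)$, (F3) gives $c(\mathbf 1,L)\ge c(\mathbf 1,\overline D)+c(\mathbf 1,D)=:-C$. Apply (F3) again.
\end{proof}

An isolated capped orbit $x$ is a {\bf symplectically degenerate minimum} if $d\phi_x$ is unipotent and $HF^{\loc,\Delta(x)}(H,x)\ne0$.

We recall the local description of such a point from \cite[Sections 3, 5, 6]{Gi} and \cite[Section 4]{GG1}. In suitable Darboux coordinates centred at $x$, the unipotent matrix $d\phi_x$ is as close to the identity as we wish. Symplectic maps $C^1$-close to the identity correspond to $C^2$-small generating functions $F$ by
\[
\phi(y)-y=X_F\big(\pi(y,\phi(y))\big),
\]
where $\pi$ takes the positions of $\phi(y)$ and the momenta of $y$. Fixed points of $\phi$ are critical points of $F$. A family $F_s$ gives an isotopy $\psi_s$ whose Hamiltonian at $\psi_s(y)$ is $\partial_sF_s(\pi(y,\psi_s(y)))$. Finally, $HF^{\loc,*+\Delta(x)}(H,x)$ is the local Morse cohomology of $F$ at $0$; the proof, by continuation, works over any field. So at a symplectically degenerate minimum, $F$ has a strict local minimum.

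\begin{lemma}\label{plateau}
Let $x$ be a symplectically degenerate minimum. There are a Hamiltonian $L\le0$, supported in a compact set $S\not\ni x$, and an open set $U\ni x$ with displaceable closure, such that $\phi\phi_L^s$ has no fixed point in $S$ for $0\le s<1$, and $\phi\phi_L^1(U)=U$.
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\chi$ with $\chi(v)\le v$, which equals $v$ outside $(1,4)$ and is constant on $[2,3]$. Given $\kappa>0$, choose the coordinates and then $r$ so that on the ball $B_{2r}$ we have $F\ge F(0)=0$ and $\|D^2F\|\le\kappa$, and $0$ is the only critical point. For $y\in B_r$, the point $y-\nabla F(y)/\kappa$ lies in $B_{2r}$. As $F\ge0$ there, Taylor's formula gives Glaeser's inequality
\[
|\nabla F|^2\le2\kappa F\quad\text{on }B_r.
\]

Choose $\delta>0$ so small that $F>4\delta$ on $\partial B_r$ and that $U=B_r\cap\{F<5\delta/2\}$ has displaceable closure. Put
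\[
F_s=(1-s)F+s\,\delta\chi(F/\delta)\quad\text{on }B_r,
\]
and $F_s=F$ elsewhere. Then $F_s=F$ outside the shell $\Sigma=B_r\cap\{\delta\le F\le4\delta\}$. On $\Sigma$ we have $|\nabla F|^2\le8\kappa\delta$, so
\[
\|D^2F_s\|\le\kappa\,(1+\sup\chi'+8\sup|\chi''|).
\]
For small $\kappa$, the $F_s$ therefore generate symplectomorphisms $\psi_s$ with $\psi_0=\phi$. They agree with $\phi$ outside $S=\{y:\pi(y,\phi(y))\in\Sigma\}$. Since $\partial_sF_s\le0$, the isotopy $\phi^{-1}\psi_s$ is generated by some $L\le0$ supported in $S$.

For $s<1$, the differential $dF_s$ is a positive multiple of $dF$, so $\psi_s$ has no fixed point in $S$. The function $F_1$ is constant near $\partial U$, so $\psi_1$ is the identity there. Hence $\psi_1$ preserves each component of $M\setminus\partial U$, and $U$ is a union of such components.
\end{proof}

\begin{prop}\label{nomin}
If $H$ is stable, $\cO(H)$ is finite and $N(\phi)=\dim H^*(M;\fp)$, then $H$ has no symplectically degenerate minimum.
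\end{prop}

\begin{proof}
Suppose that $x$ is one, and take $L,S,U$ from Lemma \ref{plateau}. Let $f\ge0$ be a function equal to $1$ near $x$, whose support lies in $U\setminus S$ and avoids the other orbits. Then $H\#\eta f=H+\eta\tilde f$, where $\tilde f\ge0$ has time average $1$ along loops near the orbit of $x$. Shrink $\cU$ so that $\tilde f_\tau$ is locally constant along its loops, and take $\hbar$ from Lemma \ref{local}. Fix $0<\eta<\hbar/2$ so small that this lemma applies to $G$ and $G'=G+\eta\tilde f$ for all generic $G$ close to $H$. Put
\[
H_1=H\#L,\qquad H_2=H_1\#\eta f=(H\#\eta f)\#L.
\]

\emph{Step 1: the iterates of $H_2$ gain only a bounded amount.}
The map $\phi_{H_2}^1$ preserves $U$. We have $H_1^{(m)}=H_2^{(m)}\#L_m$, where $L_m$ runs successively through the reparametrized functions $-\eta f\circ(\phi_{H_2}^1)^j$, $0\le j<m$. All of these are supported in $U$. Since $H\ge H_1$, Lemma \ref{spectral}(2) gives
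\begin{equation}\label{bounded}
c(\,\cdot\,,H^{(m)})\ge c(\,\cdot\,,H_1^{(m)})\ge c(\,\cdot\,,H_2^{(m)})-C
\end{equation}
for all classes and all $m$.

Now fix $m=p^K$ with $m\eta>C+2$. Choose a generic $G$ so close to $H$ that $m\|G-H\|_{C^0}\le1$ and that Section \ref{normal} and \eqref{mean} apply to the iterates $G^{(p^k)}$ with $k\le K$. All gaps are infinite, by Corollary \ref{perfect} and Proposition \ref{equivariant}. By Lemma \ref{ordinary}, the cluster of $x$ contains an essential orbit $z$ with $|z|=\Delta(x)$. This number is even because $d\phi_x$ is unipotent. Put $\alpha_0=[z']$ and $\alpha_{k+1}=\rho\,\fst(\alpha_k)$.

\emph{Step 2: the iterates of $z$ carry the classes $\alpha_k$.}
By \eqref{mean}, $|z^{p^k}|\ge p^k\Delta(x)=p^k|z|$. Since $\iota\ge0$, induction gives $\iota(z^{p^k})=0$ for $k<K$. Proposition \ref{carrier} with $j=0$ shows that $z^{p^k}$ carries $\alpha_k$, and that $c(\alpha_K,G^{(m)})=m\,c(\alpha_0,G)=0$. Hence
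\begin{equation}\label{upper}
c(\alpha_K,H^{(m)})\le1.
\end{equation}

\emph{Step 3: the bump raises $\alpha_0$.}
Consider the continuation map from $G$ to $G'$. All its exponents are nonnegative. A trajectory starting in the cluster of $x$ either has energy at least $\hbar$, or stays in $\cU$ and has exponent $E(u)+\eta$. Modulo $q^{\hbar/2}$, the cocycle $z'$ is a combination of orbits in this cluster. So its image is divisible by $q^\eta$, and $c(\alpha_0,G')\ge\eta$. Since $f$ is supported away from $S$, Lemma \ref{spectral}(1) applies to $H\#\eta f$ and $L$. It gives
\begin{equation}\label{raised}
c(\alpha_0,H_2)=c(\alpha_0,H\#\eta f)\ge\eta-1/m.
\end{equation}

Combining \eqref{upper}, \eqref{bounded}, \eqref{super} and \eqref{raised}, we obtain
\[
1\ge c(\alpha_K,H_2^{(m)})-C\ge m\,c(\alpha_0,H_2)-C\ge m\eta-1-C.
\]
This contradicts the choice of $m$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
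Replace $H$ by $H^{(p^k)}$ with $k$ large. Then $H$ is stable and Corollary \ref{perfect} applies. In the case of finite order, $\phi$ is still nontrivial.

We prove (2) and (3) together. Suppose that $\qst_p(\nu)=\gamma t^{n(p-1)}\mu$, where $\nu=\mu'$ in (2) and $\nu=\mu$ in (3). Put $\alpha=\pss(\nu)$. By (E4),
\[
\fst(\alpha)=t^{n(p-1)}\xi,\qquad\text{where}\quad\xi=\gamma\,\ssp_\zp^{-1}(\mu),\quad\rho(\xi)=\gamma\,\ssp^{-1}(\mu).
\]
Fix $K$, and take a generic $G$ so close to $H$ that Section \ref{normal} applies to $G^{(p^k)}$ for $k\le K$. For each of these iterates, $\rho(\xi)$ and $\alpha$ have the same carriers. In (2) this holds because $\rho(\xi)=\gamma\alpha$. In (3) it holds because \eqref{compat} persists for $G$ close to $H$.

Let $z$ carry $\alpha$. Proposition \ref{carrier} gives $\iota(z)\ge2n(p-1)$, and \eqref{iota} forces equality. So $z^p$ carries $\rho(\xi)$, hence $\alpha$, and $|z^p|-2n=p(|z|-2n)$. Repeating this $K$ times yields $|z^{p^K}|-2n=p^K(|z|-2n)$. By \eqref{mean}, applied to $z^{p^K}$,
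\[
\Delta(z)-2n/p^K\le|z|-2n\le\Delta(z).
\]
Now let $K\to\infty$ and $G\to H$. Along a subsequence the orbits $z$ converge to some $x\in\cO(H)$, and the integers $|z|$ converge to $\Delta(x)+2n$. So eventually $|z|=\Delta(x)+2n$. By the equality case of \eqref{mean}, $d\phi_x$ is unipotent.

If $\phi$ has finite order, this means that $d\phi_x$ is the identity. Since $\phi$ preserves a Riemannian metric and $M$ is connected, $\phi$ is the identity, a contradiction.

If $\phi$ is a pseudo-rotation, then $HF^{\loc,\Delta(x)+2n}(H,x)\ne0$ by Lemma \ref{ordinary}, because $z$ is essential. Reverse time, replacing $H_\tau$ by $-H_{-\tau}$. This generates $\phi^{-1}$, preserves stability and changes the sign of $\Delta$. It dualizes the local Floer complexes, taking degree $r$ to degree $2n-r$. So $N(\phi^{-1})=N(\phi)$, and $x$ becomes a symplectically degenerate minimum. This contradicts Proposition \ref{nomin}, and proves (2) and (3).

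For (1), suppose that no nonconstant $J$-sphere passes through a point $y$. Represent $\mu$ by a Morse function whose only local maximum is $y$. Every stable sphere counted in (E5) with input $\mu$ passes through $y$, and so is constant. Hence $\mu'=\mu$ and $\qst_p(\mu)=St_p(\mu)$, which contradicts (2).\qed

\begin{remark}\label{largep}
The first equality $\iota(z)=2n(p-1)$ does not use \eqref{compat}. By \eqref{iota} it gives $i_1-i_\zeta=n$ for $\zeta=e^{2\pi i/p}$. So all eigenvalues at $z$, and in the limit all eigenvalues of $d\phi_x$, lie on the arc $|\arg|\le2\pi/p$ of the unit circle. If $\phi$ has finite order less than $p$, they all equal $1$, and we reach the same contradiction. Thus in that case (3) holds without \eqref{compat}.
\end{remark}

\end{document}
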